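# Butterfly Cones of Anisotropic Black Branes under the Null Energy Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anisotropic black branes are known to violate the isotropic bound on the butterfly velocity. We determine how large the violation can be in Einstein gravity with the null energy condition. For homogeneous branes with two butterfly velocities, in any dimension, we find the exact set of allowed pairs. Its boundary is a curve given by quadratures and one elementary equation, and it is attained by branes that are vacuum solutions outside a layer of matter. For spatially periodic branes we show that the energy condition gives no bound beyond causality. Every centrally symmetric convex body inside the light cone is a limit of butterfly cones of solutions to Einstein–sigma models. In particular, the butterfly velocity can approach the speed of light in all directions at once.

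## 1 Introduction

A local perturbation of a chaotic system affects a region that grows linearly with time. In a theory with an Einstein gravity dual, this growth is controlled by a shock wave on the horizon [1, 2]. The squared commutator of two local operators behaves as $e^{\kappa t-\mu(x)}$, where $\kappa=2\pi T$ and $\mu$ is a norm. We call the set of velocities
$$\mathcal B=\{v:\ \mu(v)\le\kappa\}$$
the butterfly cone. For a homogeneous isotropic brane it is a ball of radius $v_B$. Mezei [3] showed that in this case, with $n$ boundary space dimensions, the null energy condition (NEC) implies
$$v_B^2\le v_{\rm Sch}^2=\frac{n+1}{2n}.\tag{1.1}$$
A recent rederivation appears in [4].

Jahnke [5] found that (1.1) fails for the anisotropic brane of Mateos and Trancanelli (MT) [6]. The transverse velocity of that model interpolates between $v^2=2/3$ and the infrared value $11/16$. Violations have also been found in other models [7–10], and anisotropic scaling solutions are studied in [11]. These results concern particular theories. Qi and Yang [12] bounded butterfly velocities by the speed of light in rotationally symmetric geometries. Lucas and Steinberg [13] computed $v_B$ across slowly varying stripes and obtained the harmonic mean of the local velocities.

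In this paper we ask which butterfly cones the NEC allows, and answer the question in two settings.

* **Homogeneous branes.** For $SO(k)\times SO(l)$ symmetry with $k+l=n$, Theorem 1 gives the exact set of pairs $(v_1,v_2)$. This covers the five-dimensional metrics of [5].
* **Periodic branes.** Theorem 2 shows that every centrally symmetric convex body in the unit ball is a limit of butterfly cones. Proposition 1 is the converse. So no improvement on the light cone holds in this class, even after averaging over directions.

The first proof adapts the "ironing" of a non-monotone optimum from auction theory [14]. The second combines slowly varying geometries, as in [13], with Hedlund's idea of a network of fast lines [15], which has been used to prescribe stable norms of Riemannian metrics [16]. What has to be shown here is that such a network fits on the horizon of an asymptotically AdS spacetime obeying the NEC.

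Section 2 defines the geometries and their butterfly cones. Sections 3 and 4 treat homogeneous and periodic branes, and section 5 discusses the results. Three technical arguments are given in the appendices.

## 2 Gravity setup

### 2.1 Unperturbed geometry

We consider static metrics $ds^2=-N^2dt^2+g$ in $n+2$ dimensions, $n\ge2$, that are periodic in $x\in\mathbb R^n$. The exterior has spatial topology $\mathbb R^n\times[0,\infty)$. It is asymptotically AdS with boundary metric $-dt^2+dx^2$, and it ends on a smooth bifurcate horizon $\Sigma$ of surface gravity $\kappa$. In terms of the proper distance $\rho$ from $\Sigma$, near the horizon,
$$ds^2=-\kappa^2\rho^2\big(1+O(\rho^2)\big)dt^2+d\rho^2+\gamma_{ij}(\rho^2,x)\,dx^idx^j .\tag{2.1}$$
We define
$$m^2(x)=\partial_\rho^2\log\sqrt{\det\gamma}\,\big|_{\rho=0}=-{\rm Ric}_g(\partial_\rho,\partial_\rho)\big|_{\rho=0}.$$

Staticity sets the mixed time–space components of the spacetime Ricci tensor to zero. The NEC is therefore equivalent to
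$$S_{ab}\equiv R_{ab}-R^t{}_t\,g_{ab}\ \ge 0\tag{2.2}$$
as a quadratic form on space.

The tensor $S$ is invariant under $\rho\to-\rho$, and boost invariance makes $S_{\rho\rho}$ vanish on $\Sigma$. Hence $S_{\rho\rho}=O(\rho^2)$ and $S_{\rho i}=O(\rho)$, and $S$ is smooth in the coordinates $(\rho^2,x)$. We call the NEC *strict* if $S$ is positive definite everywhere, using these coordinates at the horizon.

### 2.2 Shock wave geometry

With $U=-\rho e^{-\kappa t}$ and $V=\rho e^{\kappa t}$, the metric (2.1) becomes
$$ds^2=-dU\,dV+\gamma_{ij}(-UV,x)\,dx^idx^j+O(1)\,(V\,dU-U\,dV)^2 .$$
A cut $V=f(x)$ of the horizon $U=0$ has the transverse null normal $\partial_U+\frac12\nabla^if\,\partial_i+(\cdots)\partial_V$. Its expansion is
$$\theta=\tfrac12(\Delta_\Sigma-m^2)f .\tag{2.3}$$

A shock wave glues the two sides of $U=0$ with a shift $V\to V+\alpha$, and its energy density is proportional to the jump in $\theta$ [17]. For a localized pulse,
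$$(-\Delta_\Sigma+m^2)\,\alpha\ \propto\ e^{\kappa t}\,\delta(x).$$
Thus $\mu$ is the decay rate of the Green function $G$ of $-\Delta_\Sigma+m^2$.

We use the following facts about elliptic operators with smooth periodic coefficients [18]. For each $p\in\mathbb R^n$ there is a unique number $\Lambda(p)$ such that
$$(-\Delta_\Sigma+m^2)f=\Lambda(p)f$$
has a positive solution $f=e^{-p\cdot x}\psi(x)$ with $\psi$ periodic. The function $\Lambda$ is strictly concave, and it is even because the operator is self-adjoint. If $\Lambda(0)>0$, the set $\mathcal P=\{p:\Lambda(p)\ge0\}$ is compact and convex, and
$$-\log G(x,0)=\mu(x)+O(\log|x|),\qquad \mu(x)=\max_{p\in\mathcal P}\,p\cdot x .\tag{2.4}$$
Pairing with the adjoint eigenfunction shows that $p\in\mathcal P$ whenever there is a positive supersolution of the form $e^{-p\cdot x}\psi$.

A brane respects *boundary causality* if every causal curve between boundary points has $\Delta t\ge|\Delta x|$. Gao and Wald [19] derive this property from the NEC under genericity assumptions. We keep it as a hypothesis and check it in our examples.

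**Proposition 1.** *If a periodic brane obeys the NEC and boundary causality, then $\Lambda(0)>0$ and $\mathcal B$ is a centrally symmetric convex body contained in the unit ball.*

The proof is a focusing argument, given in appendix C.

## 3 Homogeneous branes

### 3.1 Radial equations

Let
$$ds^2=-e^{2a}dt^2+d\rho^2+\sum_{i=1}^n e^{2b_i}dx_i^2,\qquad h=\sum_i b_i ,$$
with all functions depending only on $\rho$. In this section the curvature may jump at finitely many radii.

The cone $\mathcal B$ is an ellipsoid whose semi-axes obey $v_i^2=\kappa^2e^{-2b_i}/m^2$ at the horizon, in agreement with [5]. In an orthonormal frame $S$ is diagonal. With a dot for $d/d\rho$,
$$S_i=e^{-a-h}\frac{d}{d\rho}\Big[e^{a+h}(\dot a-\dot b_i)\Big],\qquad S_\rho=-\ddot h+\dot a\dot h-\sum_i\dot b_i^2 .$$
The NEC makes $e^{-a}\dot h$ nonincreasing. This quantity is positive near the boundary, so $\dot h>0$ for $\rho>0$ and $m^2>0$.

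Introduce $y\in(-\infty,0)$ by $\dot y=\kappa e^{h_H-a-h}$, where $h_H$ is the horizon value and $y=0$ is the boundary. With a prime for $d/dy$, set
$$\varphi_i=a-b_i,\qquad u_i=\varphi_i',\qquad P=h',\qquad \bar u=\frac1n\sum_i u_i .$$
Using $a'=\bar u+P/n$, we find
$$S_i=\dot y^2u_i',\qquad S_\rho=\dot y^2(D-P'),\qquad D=\frac{n+1}{n}P^2+2\bar uP-\sum_i(u_i-\bar u)^2 .\tag{3.1}$$

Near the horizon $u_i\to1$ and $P\simeq m^2\rho^2$. At the boundary $\varphi_i\to0$ and $P\to\infty$. The NEC therefore says that each $u_i$ is nondecreasing from $1$ and that $P'\le D$. The velocities are
$$\log v_i^2=-\lim_{y\to-\infty}\Big[\log P(y)+\int_y^0 2u_i\,d\tilde y\Big].\tag{3.2}$$

These steps can be reversed. Choose continuous, piecewise smooth, nondecreasing functions $u_i(P)$. Require them to be smooth near $P=0$ with $u_i(0)=1$, constant at large $P$, and such that $D>0$ for $P>0$. Solve $P'=D$, placing the blow-up at $y=0$, and define
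$$\varphi_i=-\int_y^0u_i,\qquad h=\int P\,dy,\qquad a=\frac1n\Big(h+\sum_i\varphi_i\Big),\qquad d\rho=\frac{e^{a+h-h_H}}{\kappa}\,dy .$$

Since $D=2P+O(P^2)$, the quantities $\rho^2/P$, $e^{2a}/P$ and $b_i$ are smooth at $P=0$. The horizon is thus regular. At large $P$ we have $S=0$, so the metric is Einstein there. It is asymptotically AdS, because $e^a\sim|y|^{-1/(n+1)}$ and $d\rho\sim dy/|y|$. The resulting brane obeys the NEC and has
$$\log v_i^2=-\lim_{\epsilon\to0}\Big[\log\epsilon+\int_\epsilon^\infty\frac{2u_i}{D}\,dP\Big].\tag{3.3}$$
The choice $u_i\equiv1$ is AdS–Schwarzschild and gives $v_{\rm Sch}$.

### 3.2 Weyl rescalings

Let $\lambda=\int_0^\rho e^a\,d\rho$, and multiply the metric by $W(\lambda)^{-2}$, where $W>0$ and $W\to1$ at the boundary. On null vectors the Ricci tensor changes by $n\nabla\nabla W/W$. Hence
$$W^{-2}\tilde S_\rho=S_\rho+n\,e^{2a}\,\frac{W_{\lambda\lambda}}{W},\qquad W^{-2}\tilde S_i=S_i-n\kappa\,e^{h_H-h}\,u_i\,\frac{W_\lambda}{W}.\tag{3.4}$$
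The surface gravity is unchanged. Expanding $h-n\log W$ at the horizon gives
$$\frac{v_i^2}{\tilde v_i^2}=1-\frac{n\kappa}{m^2}\,\frac{W_\lambda(0)}{W(0)} .\tag{3.5}$$

A convex nonincreasing $W$ therefore preserves the NEC. We use two choices.

**(W1)** Take $W=1+c\,(1+\lambda)^{-2}$ with small $c>0$. This makes the NEC strict and changes the velocities arbitrarily little.

**(W2)** Take $W=1+c\,\chi(\lambda)$ with $c\ge0$. Here $\chi$ is smooth, convex and nonincreasing, has $\chi_\lambda(0)=-1$, and is supported in a short interval $[0,\lambda_1]$. Then $-W_\lambda(0)/W(0)=c/(1+c\chi(0))$ and $\chi(0)\le\lambda_1$. For small $\lambda_1$, we can lower all velocities by any prescribed common factor. The temperature and the metric at $\lambda\ge\lambda_1$ do not change.

### 3.3 The allowed velocities

Suppose now that $k$ directions share the data $(u_1,v_1)$ and $l=n-k$ directions share $(u_2,v_2)$. Then
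$$nD=(n+1)P^2+2(ku_1+lu_2)P-kl(u_2-u_1)^2 .$$
Fix a weight $0<\omega<l/n$ and define
$$\begin{aligned}\mathcal D(P,s)&=(n+1)P^2+2(n+ls)P-kls^2,\\ E(P,s)&=\omega(n+1)P^2-2(l-n\omega)P+kls(2+\omega s).\end{aligned}\tag{3.6}$$
Here $\mathcal D$ is $nD$ evaluated at $(u_1,u_2)=(1,1+s)$. The function
$$\Gamma(P,s)=\frac{2n(1+\omega s)}{\mathcal D}$$
satisfies $\partial_s\Gamma=2nE/\mathcal D^2$.

Let $P_*=(l-n\omega)/(\omega(n+1))$. For $0\le P\le2P_*$, let $\sigma(P)$ be the nonnegative root of $E(P,\sigma)=0$, and set $\sigma=0$ for larger $P$. This function rises from zero to a maximum at $P_*$ and returns to zero symmetrically. The equation $E=0$ implies $k\sigma(P)\le P$. For $0\le ks\le P$ we have
$$(n+1)P^2+2nP\ \le\ \mathcal D(P,s)\ \le\ \frac{n(k+1)}{k}P^2+2nP .\tag{3.7}$$

Appendix A shows that the equation
$$I(P_0)\equiv\int_{P_0}^\infty\frac{E(P,\sigma(P_0))}{\mathcal D(P,\sigma(P_0))^2}\,dP=0\tag{3.8}$$
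has exactly one solution in $(0,P_*)$, with $I<0$ below it and $I>0$ above it. The equation is elementary, since $I$ is the derivative with respect to $s$, at $s=\sigma(P_0)$, of
$$\frac{1+\omega s}{2r}\log\frac{(n+1)P_0+n+ls+r}{(n+1)P_0+n+ls-r},\qquad r^2=(n+ls)^2+(n+1)kls^2 .$$
Finally, put $s_\omega(P)=\sigma(\min(P,P_0))$ and
$$X(\omega)=-\lim_{\epsilon\to0}\Big[\log\epsilon+\int_\epsilon^\infty\frac{2n\,dP}{\mathcal D(P,s_\omega)}\Big],\qquad Z(\omega)=\int_0^\infty\frac{2n\,s_\omega\,dP}{\mathcal D(P,s_\omega)} .$$

**Theorem 1.** *Every such brane obeying the NEC satisfies*
$$(1-\omega)\log v_1^2+\omega\log v_2^2\ \le\ X(\omega)-\omega Z(\omega),\qquad 0<\omega<l/n .\tag{3.9}$$
*A pair $v_1>v_2>0$ is attained if and only if, for some $\omega$,*
$$\log(v_1^2/v_2^2)=Z(\omega)\quad\text{and}\quad\log v_1^2\le X(\omega).$$
*A pair $v_1=v_2>0$ is attained if and only if $v_1\le v_{\rm Sch}$. The case $v_2>v_1$ follows by exchanging the two blocks.*

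**Proof.** The profile $u_2=1+\sigma(P)$ would be optimal at each $P$, but it violates the NEC for $P>P_*$. We show that the best admissible profile follows it for a while and then stays constant.

*Step 1: a comparison profile.* The function $P(y)$ need not be monotone, so let $\bar P(y)$ be its running maximum. Let $y_*$ be the first point where $\bar P=P_*$. Let $y_1$ be the first point $y\ge y_*$ where $u_2\ge1+\sigma(\bar P)$. It exists because $\sigma(2P_*)=0$. Define
$$P_+=\bar P(y_1),\qquad P_-=2P_*-P_+,\qquad s=\sigma(P_\pm),\qquad \hat s(P)=\sigma(\min(P,P_-)).$$
Since $u_2$ is nondecreasing, $u_2\ge1+s$ wherever $\bar P>P_+$. Likewise $u_2\le1+s$ wherever $P_-<\bar P<P_+$. This second range is empty if $y_1=y_*$.

The function $E(P,\hat s(P))$ vanishes for $P\le P_-$, is negative between $P_-$ and $P_+$, and is positive beyond $P_+$. At every point where $P=\bar P$, we conclude that
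$$E(P,\hat s)\,(u_2-1-\hat s)\ge0 .\tag{3.10}$$

*Step 2: a pointwise inequality.* Write $w=(1-\omega)u_1+\omega u_2$. At fixed $P$, the function $2w-\Gamma(P,\hat s)D$ is convex in $(u_1,u_2)$ and vanishes at $(1,1+\hat s)$. It lies above its tangent plane there:
$$2w-\Gamma D\ \ge\ \frac{2}{\mathcal D}\Big[F\,(u_1-1)+E\,(u_2-1-\hat s)\Big].\tag{3.11}$$
Here $\Gamma,\mathcal D,E,F$ are evaluated at $(P,\hat s)$, and
$$F(P,s)=(1-\omega)\,\mathcal D-2k(1+\omega s)(P+ls).$$

We claim that $F(P,\hat s)>0$. Since $k\hat s\le P$,
$$E+F=(n+1)P^2+2(l-n\omega)\hat sP-kl\hat s^2>0 .$$
This proves the claim for $P\le P_+$, where $E\le0$. For $P>P_+$ we have $\hat s=s$. The function $F(\cdot,s)$ is a convex quadratic, nonpositive at $P=0$ and positive at $P_+$, so it stays positive.

Combining (3.10), (3.11), $u_1\ge1$ and $P'\le D$ gives $2w\ge\Gamma P'$ wherever $P=\bar P$. Elsewhere $\bar P'=0$. Therefore
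$$2w\ \ge\ \Gamma\big(\bar P,\hat s(\bar P)\big)\,\bar P'$$
almost everywhere.

*Step 3: integration.* Near the horizon $\bar P=P$. By (3.2), the left side of (3.9) is at most $-C(s)$, where
$$C(s)=\lim_{\epsilon\to0}\Big[\log\epsilon+\int_\epsilon^\infty\Gamma\big(P,\hat s(P)\big)\,dP\Big].$$
The function $C$ is continuous on $[0,\sigma(P_*)]$ by (3.7) and dominated convergence. In the interior, $dC/ds=2n\,I(P_-)$. Its minimum is therefore at $P_-=P_0$, where $-C=X-\omega Z$. This proves (3.9).

*Step 4: attainment.* The profiles $u_1=1$ and $u_2=1+s_\omega(P)$ are admissible in section 3.1. By (3.3) they give $\log v_1^2=X$ and $\log(v_1^2/v_2^2)=Z$. The rescaling (W2) then gives every smaller $v_1$ with the same ratio.

Appendix A shows that $X$ and $Z$ are continuous, with
$$\big(e^X,Z\big)\to\Big(\frac{k+1}{2k},\,\infty\Big)\ \text{ as }\omega\to0,\qquad \big(e^X,Z\big)\to\big(v_{\rm Sch}^2,\,0\big)\ \text{ as }\omega\to\frac ln .\tag{3.12}$$
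So any brane with $v_1>v_2$ has $\log(v_1^2/v_2^2)=Z(\omega)$ for some $\omega$. For that $\omega$, (3.9) reads $\log v_1^2\le X(\omega)$.

For $v_1=v_2$, let $\omega\to l/n$ in (3.9). Attainment follows by applying (W2) to AdS–Schwarzschild. ∎

The extremal branes have $S_\rho=S_1=0$ everywhere. They have $S_2>0$ for $P<P_0$ and are vacuum solutions for $P>P_0$. Rounding the corner of $s_\omega$ and applying (W1) shows that smooth branes with strict NEC are dense in the allowed set.

### 3.4 Five dimensions

For the metrics of [5], the branch $v_\perp>v_\parallel$ has $(k,l)=(2,1)$ and the branch $v_\parallel>v_\perp$ has $(k,l)=(1,2)$. In the plane $(v_\perp^2,v_\parallel^2)$, the boundary curve runs from $(3/4,0)$ through $(2/3,2/3)$ to $(0,1)$. The two endpoints are limits.

Near the isotropic point the curve is not analytic. Let $\zeta=\log(v_1^2/v_2^2)\to0^+$. Appendix B shows that, in any dimension, the optimal bound is
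$$\frac kn\log v_1^2+\frac ln\log v_2^2\ \le\ \log v_{\rm Sch}^2-\Big(\frac ln+o(1)\Big)\frac{\zeta}{\log(1/\zeta)} .\tag{3.13}$$
The loss in the mean velocity is thus almost linear in the anisotropy.

For comparison, the small-anisotropy expansion of the MT model in appendix C of [5] gives a loss of $\zeta/(6\log2)$ at leading order. That model lies strictly inside the allowed set in this regime.

## 4 Periodic branes

**Theorem 2.** *Let $n\ge2$, let $K$ be a centrally symmetric convex body in the unit ball of $\mathbb R^n$, and let $0<\varepsilon<1$. There is a smooth static periodic asymptotically AdS black brane, obeying the strict NEC and boundary causality, with*
$$(1-\varepsilon)K\subset\mathcal B\subset(1+\varepsilon)K .$$
*Its metric is homogeneous and isotropic outside a finite radius. It solves Einstein gravity coupled to $n+1$ scalars with a positive definite kinetic term and a potential.*

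The proof occupies the rest of this section. Let $\|\cdot\|_K$ be the norm with unit ball $K$, let $r_K$ be the inradius of $K$, and set $\eta=\varepsilon/5$.

### 4.1 A brane with one fast direction

Take $k=1$ and $l=n-1$, so that
$$D=2P^2+2Pu_1-\frac ln\,(P-u_2+u_1)^2 .$$
For large $P_1$, choose smooth nondecreasing profiles with
$$1\le u_1\le u_2\le1+\min(P,2P_1)$$
and the following properties:

* $u_2=1+P$ for $P\le P_1$;
* $u_1=1$ for $P\le P_1^2$;
* $u_1=u_2$ is constant for $P\ge2P_1^2$.

Then $D\ge P^2$ everywhere. For $P\le P_1$ we have $D=2P(1+P)$, which is the geometry ${\rm BTZ}\times\mathbb R^{n-1}$. Equation (3.3) gives
$$\log v_1^2\ge-\frac2{P_1}-\frac{2(1+2P_1)}{P_1^2},\qquad \frac{v_2^2}{v_1^2}\le\frac1{1+P_1}.$$
For $P\ge2P_1^2$ the functions $\varphi_1$ and $\varphi_2$ coincide, since they have the same derivative and both vanish at $y=0$.

Take $P_1$ large and apply (W1). We obtain a smooth *seed* brane with strict NEC, isotropic for $\rho\ge\rho_1$, such that
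$$v_1\ge1-\eta,\qquad v_2/v_1\le\eta\,r_K .$$
From now on, $\rho,\lambda,a,b_1,b_2$ refer to the seed.

Choose a smooth function $v(e)$ on the unit sphere with
$$1-2\eta\le v(e)\,\|e\|_K\le1-\eta .$$
Since $\|e\|_K\ge1$, we have $v(e)\le v_1$. Rotate the fast axis of the seed to $e$, and use (W2) to lower its velocity to $v(e)$. A single $\chi$, supported in $\rho<\rho_1$, works for all $e$, and (3.5) determines a smooth $c(e)\ge0$. This gives the family
$$ds^2=\frac{-e^{2a}dt^2+d\rho^2+e^{2b_2}dx^2+(e^{2b_1}-e^{2b_2})(e\cdot dx)^2}{\big[1+c(e)\chi(\lambda)\big]^2}.\tag{4.1}$$

All members obey the strict NEC, have the same $\kappa$, and agree for $\rho\ge\rho_1$. Write $\gamma_e$ and $m_e$ for their horizon data. Their butterfly ellipsoids satisfy
$$\{v:\ m_e|v|_{\gamma_e}\le\kappa\}\ \subset\ (1-\eta)K+\eta K=K .\tag{4.2}$$

### 4.2 A slowly varying axis

Choose finitely many pairwise nonparallel primitive vectors $z_j\in\mathbb Z^n$ such that the convex hull of the points $\pm z_j/\|z_j\|_K$ contains $(1-\eta)K$. The closed lines through the origin of $\mathbb R^n/\mathbb Z^n$ in these directions meet in finitely many points. Remove short open arcs around those points, of total length at most a fraction $\vartheta$ of each line. What remains is a finite set of disjoint closed segments.

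Define a smooth map $e(\xi)$ from the torus to the sphere as follows. On the segments of line $j$, set $e=z_j/|z_j|$. Outside disjoint neighbourhoods of the segments, let $e$ be a fixed vector. Within each neighbourhood, interpolate along a path in the sphere using a bump function.

Our brane is (4.1) with $e=e(x/L)$. We fix $\vartheta$ in section 4.3 and take $L$ large afterwards.

The horizon is smooth, with constant surface gravity $\kappa$. For $\rho\ge\rho_1$ the metric is the seed.

For $\rho\le\rho_1$, consider the components of $S$ in the coordinates $(\lambda,x)$, where $\lambda\simeq\kappa\rho^2/2$ at the horizon. Each $x$-derivative produces a factor $1/L$. By the regularity argument of section 2.1, these components are polynomials in $1/L$ with coefficients smooth in $(\lambda,\xi)$, including at $\lambda=0$. The constant term is the tensor $S$ of a homogeneous member of (4.1), which is positive definite. The range of $(\lambda,\xi)$ is compact, so the strict NEC holds for large $L$.

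In the same way, the horizon data satisfy $\gamma=\gamma_e$ and $m^2=m_e^2+O(1/L)$, uniformly in $x$.

Finally, $\varphi_i\le0$ means that $e^{2b_i}\ge e^{2a}$. Every causal curve of (4.1) then has $|dx|\le dt$, which proves boundary causality.

### 4.3 The butterfly cone

*Outer bound.* Let $q$ belong to the polar body $K^\circ$, and put $p=(1-\eta)\kappa q$. By (4.2), the norm of the covector $p$ obeys $|p|_\gamma\le(1-\eta)m_e$ everywhere. Hence
$$(-\Delta_\Sigma+m^2)\,e^{-p\cdot x}=\big(m_e^2-|p|_\gamma^2+O(1/L)\big)\,e^{-p\cdot x}>0$$
for large $L$, uniformly in $q$. Thus $(1-\eta)\kappa K^\circ\subset\mathcal P$. By (2.4),
$$\mathcal B\subset(1-\eta)^{-1}K\subset(1+\varepsilon)K .$$

*A gradient estimate.* For large $L$, every positive solution of $\Delta_\Sigma f=m^2f$ on $\mathbb R^n$ satisfies
$$|\nabla\log f|_\gamma\le(1+\eta)\,m_e .\tag{4.3}$$

Suppose not, and take counterexamples with $L\to\infty$. Translate the points of failure to the origin and normalize $f(0)=1$. Along a subsequence the coefficients converge locally to constants. The Harnack inequality and elliptic estimates then give a positive limit which, in orthonormal coordinates, obeys
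$$\Delta f=m_0^2f,\qquad |\nabla f(0)|\ge(1+\eta)m_0,\qquad m_0>0 .$$

Let $Y(r)$ be the average of $e^{m_0r\nu_1}$ over unit vectors $\nu$. The two lowest spherical harmonics of $f$ solve radial equations whose regular solutions are unique up to scale. This gives
$$\langle f(r\nu)\rangle=Y(r),\qquad \langle\nu f(r\nu)\rangle=\frac{Y'(r)}{m_0^2}\,\nabla f(0).$$
Positivity of $f$ implies $|\nabla f(0)|\le m_0^2\,Y/Y'$. The right side tends to $m_0$ as $r\to\infty$, a contradiction.

*Inner bound.* For $p\in\partial\mathcal P$, apply (4.3) to the solution $e^{-p\cdot x}\psi$. Integrating over one period of line $j$ gives
$$L\,|p\cdot z_j|\le(1+\eta)\int m_e\,|dx|_\gamma .$$
On the retained segments,
$$m_e|dx|_\gamma=\frac{\kappa\,|dx|}{v(e)}\le\frac{\kappa\,\|dx\|_K}{1-2\eta}.$$
On the removed arcs, $m_e|dx|_\gamma/|dx|$ is bounded by a constant that depends only on the family (4.1). We choose $\vartheta$ so small that these arcs add at most a fraction $\eta$ to the bound. Then
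$$\mu(z_j)\le\frac{(1+\eta)^2}{1-2\eta}\,\kappa\,\|z_j\|_K .$$
Since $\mathcal B$ is convex and symmetric,
$$\mathcal B\supset\frac{(1-\eta)(1-2\eta)}{(1+\eta)^2}\,K\supset(1-5\eta)K=(1-\varepsilon)K .$$

### 4.4 Matter fields

It remains to reconstruct an action from the metric, a standard device in bottom-up holography. The Lagrangian
$$R-\mathcal G_{AB}(\Phi)\,\partial\Phi^A\!\cdot\partial\Phi^B-2\,\mathcal V(\Phi)$$
has the Einstein equations
$${\rm Ric}=\mathcal G_{AB}\,d\Phi^Ad\Phi^B+\frac{2\mathcal V}{n}\,ds^2 .$$

Take $\Phi^A=(\lambda,x^i)$. Let $\mathcal G$ be the tensor $S$ in these coordinates, and let $\mathcal V=\frac n2R^t{}_t$. Both are smooth and periodic, and both extend slightly past $\lambda=0$. The strict NEC says that $\mathcal G$ is positive definite.

The Einstein equations hold by (2.2). Outside the horizon $d\Phi$ has rank $n+1$, so the Bianchi identity implies all the scalar equations. They hold on the horizon by continuity. This completes the proof of Theorem 2. ∎

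The scalars are independent of $V$ on $U=0$, so they remain continuous across the shock of section 2.2. The same reconstruction applies to smooth homogeneous branes with strict NEC. There it gives an Einstein–axion–dilaton model.

## 5 Discussion

The violation of (1.1) found in [5] is one instance of a general trade-off. For a homogeneous brane with two velocities, one can exceed $v_{\rm Sch}$ only if the other falls below it, and Theorem 1 gives the exact cost. In five dimensions, the transverse value $11/16$ of the MT model can be raised towards $3/4$, and no further.

The trade-off disappears when translation symmetry is broken. Taking $K$ to be the unit ball in Theorem 2 gives $v_B\ge1-\varepsilon$ in every direction, with a metric that is homogeneous and isotropic near the boundary. Each small region of the horizon is fast along only one axis, but the perturbation spreads along whichever lines are fastest. Together with Proposition 1, this identifies the closure of the set of butterfly cones. The only constraints are convexity, central symmetry and causality.

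These results concern what the NEC allows. We have not shown that the reconstructed models are dynamically stable or arise in string theory. We have not determined the exact region for three or more distinct homogeneous velocities, or the corresponding region for entanglement velocities. The suggestion in [5] that infrared values bound the velocities within a fixed theory is a separate question, which we have not addressed.

## A The matching point and its limits

For $0<s<\sigma(P_*)$, let $P_-<P_+$ be the roots of $E(\cdot,s)$, and write
$$J(s)=I(P_-)=\int_{P_-}^\infty\frac{E}{\mathcal D^2}\,dP,\qquad E=\omega(n+1)(P-P_-)(P-P_+).$$
As $s\to0$ we have $P_-\to0$, and (3.7) shows that $J\to-\infty$ logarithmically. At $s=\sigma(P_*)$ the integrand is nonnegative, so $J>0$. It remains to show that $J'>0$ at every zero of $J$.

The integrand vanishes at both ends of the range. For any $\tau$ independent of $P$, we therefore have
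$$J'=\int_{P_-}^\infty(\partial_s+\tau\partial_P)\frac{E}{\mathcal D^2}\,dP .$$
Choose $\tau=kls/(n+ls)<k$. Then
$$(\partial_s+\tau\partial_P)E>2l(k-\tau)>0,\qquad(\partial_s+\tau\partial_P)\mathcal D=2\big(l+\tau(n+1)\big)P .$$
It follows that
$$J'>-4\big(l+\tau(n+1)\big)\int_{P_-}^\infty\frac{P}{\mathcal D}\,\frac{E}{\mathcal D^2}\,dP .$$

The ratio $P/\mathcal D$ is decreasing, and $E$ changes from negative to positive at $P_+$. If $J=0$, we may subtract from $P/\mathcal D$ its value at $P_+$, which makes the integrand nonpositive. Hence $J'>0$, and the zero is unique.

The unique sign change makes $P_0$ continuous in $\omega$. Dominated convergence then makes $X$ and $Z$ continuous.

As $\omega\to l/n$, we have $0\le ks_\omega\le\min(P,P_*)$ and $P_*\to0$. This gives the second limit in (3.12).

As $\omega\to0$, we have $\sigma(P)\to P/k$. For each fixed $Q>0$,
$$I(Q)\to-2l\int_Q^\infty\frac{P-Q}{\mathcal D(P,Q/k)^2}\,dP<0 .$$
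So $P_0\to\infty$ and $s_\omega\to P/k$, which saturates the upper bound in (3.7). Dominated convergence gives $e^X\to(k+1)/2k$, and Fatou's lemma gives $Z\to\infty$.

## B Small anisotropy

Let $\delta=l-n\omega\to0$ and $s=\sigma(P_0)$. Then $P_0=O(\delta)$ and $s\le\delta P_0/(kl)$. For $P\ge P_0$,
$$\mathcal D=P\big(2n+(n+1)P\big)\big(1+O(s)\big).$$
The three terms of $E$ in (3.8) give
$$0=\frac{l}{2n^2}\big(1+o(1)\big)-\frac{\delta}{2n^2}\log\frac1{P_0}\,\big(1+o(1)\big)+O(\delta).$$
Thus $\delta\log(1/P_0)\to l$. In particular $P_0\ll\delta$, so $s\sim\delta P_0/(kl)$ and
$$Z\sim s\log(1/P_0)\sim P_0/k .$$
Therefore $\delta\sim l/\log(1/Z)$.

Let $H(\zeta)$ be the maximum of the left side of (3.13) at fixed $\zeta$. By Theorem 1, $H(\zeta)+\delta\zeta/n$ is maximal at $\zeta=Z(\omega)$. So $H$ is concave, with a supporting line of slope $-\delta/n$ at that point, and $H(0^+)=\log v_{\rm Sch}^2$. Integrating the slope gives (3.13).

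## C Proof of Proposition 1

The argument is of the type used in [20] to place the causal wedge inside the entanglement wedge.

Suppose that $\Lambda(-\kappa q)<0$ for some $|q|<1$, with eigenfunction $f=e^{\kappa q\cdot x}\psi$. By (2.3), the cut $\mathcal C=\{U=0,\ V=f\}$ has $\theta>0$. It is invariant under $(t,x)\to(t+q\cdot z,\,x+z)$ for every lattice vector $z$.

A signal from the boundary point $(t,x)$ that reaches the horizon at $x'$ satisfies
$$\kappa^{-1}\log V\ge t+|x'-x|-{\rm const}.\tag{C.1}$$
To see this, split the signal at its last crossing of a small radius $\rho_0$. From that point a signal can return to the boundary in bounded time, so boundary causality controls the first part. The second part is controlled by the functions
$$t+\kappa^{-1}\log\rho-c\rho^2-\nu\cdot x,\qquad|\nu|=1 .$$
For large $c$ and small $\rho_0$, these have timelike gradient in $\rho\le\rho_0$ and increase along causal curves.

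On $\mathcal C$ we have $\kappa^{-1}\log V=q\cdot x'+O(1)$. For signals reaching $\mathcal C$, (C.1) therefore gives
$$t-q\cdot x\le{\rm const}-(1-|q|)\,|x'-x| .$$
Up to the lattice symmetry, signals that nearly maximize $t-q\cdot x$ stay in a compact part of the conformal completion. A limit curve attains the maximum.

This curve cannot meet the boundary again, since boundary causality and $|q|<1$ would give a larger value there. It must be a null geodesic orthogonal to $\mathcal C$ with no focal point. Otherwise it could be deformed to a timelike curve and could start later.

Followed backwards from $\mathcal C$, its congruence has expansion $-\theta<0$. The NEC and the Raychaudhuri equation produce a focal point within finite affine length. The affine length to the conformal boundary is infinite, so this is a contradiction.

Hence $\Lambda(p)\ge0$ for $|p|\le\kappa$, and strict concavity gives $\Lambda(0)>0$. By (2.4), $\mu$ is a norm with $\mu(x)\ge\kappa|x|$. ∎
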